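# Manifolds whose only foliable open subsets are the metrisable ones

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge2$ we construct two smooth non-metrisable $n$-manifolds, one separable and one $\omega$-bounded, in which no non-metrisable open subset carries a $C^0$ foliation of any dimension $0<p<n$. We also prove that the $n$-dimensional long glass has no such foliation. This answers a question of Baillif, Gabard and Gauld and confirms a speculation of theirs.

## 1. Introduction

Manifolds are connected and Hausdorff; their open subsets need not be connected. A *foliation* of an $n$-manifold means a $C^0$ foliation of some dimension $p$ with $0<p<n$. We write $\mathbb L_+$ and $\mathbb L_{\ge0}$ for the open and closed long rays. A space is *squat* if every continuous map from $\mathbb L_+$ into it is eventually constant. It is *$\omega$-bounded* if every countable subset has compact closure.

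### Previous results

Every non-compact metrisable manifold of dimension at least 2 has a foliation (see [1]). The strongest non-existence results I know of for non-metrisable manifolds are due to Baillif, Gabard and Gauld.

1. There is a separable squat surface that has no foliation, even after removal of a compact set [2, Theorem 1.1]. There is also a separable simply connected surface with this property [2, §4.3].
2. There is a long pipe with the same property [2, Theorem 1.2]. Here one may even remove a closed Lindelöf set.
3. The *long glass* $\Lambda^n=\mathbb B^n\cup_\partial(\mathbb S^{n-1}\times\mathbb L_{\ge0})$ has no one-dimensional foliation [1].

The introduction of [1] asks whether, for each $n\ge2$, some open $n$-manifold has no codimension-one foliation, or even no foliation at all. It speculates that $\Lambda^n$ is an example.

### New results

Call a non-metrisable $n$-manifold $M$ **totally infoliable** if the following are equivalent for every open $U\subset M$:

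- (i) $U$ is metrisable;
- (ii) $U$ has a foliation of every dimension $0<p<n$;
- (iii) $U$ has a foliation of some dimension $0<p<n$.

**Theorem A.** For every $n\ge2$ there is a totally infoliable smooth $n$-manifold that is separable, squat and weakly contractible. In fact there are $2^{\mathfrak c}$ pairwise non-homeomorphic ones.

**Theorem B.** For every $n\ge2$ there is a totally infoliable smooth $\omega$-bounded $n$-manifold. It is the union of closed $n$-balls $K_\alpha$, $\alpha<\omega_1$, with $K_\gamma\subset\operatorname{int}K_\alpha$ for $\gamma<\alpha$.

**Theorem C.** For every $n\ge2$, the long glass $\Lambda^n$ has no foliation.

Theorems A and B extend results 1 and 2 to all dimensions and codimensions. (For $n=2$, deleting a point of $\operatorname{int}K_0$ in Theorem B gives a long pipe.) They also replace complements of compact sets by *all* non-metrisable open sets, which is the largest possible class.

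This last improvement is new even for surfaces. The surface of [2, Theorem 1.1], for instance, contains non-metrisable open subsurfaces of Prüfer type that are foliable. Higher-dimensional examples cannot come from products, since products are foliated. All proofs are in ZFC.

Theorems A and B rest on one obstruction, proved in §2. We glue uncountably many charts whose transition maps displace points along a wild set $S$, inside thin tubes. Given a foliation, some two such charts have almost equal transverse coordinates. This forces a transverse coordinate to be almost constant along $S$, which the wildness of $S$ forbids.

Several ingredients are borrowed. The folding in §3 is a simple form of the pseudo-arc construction of Knaster, Moise and Bing. The gluing in §4 is modelled on the Prüfer and Moore surfaces. The recursion in §5 is inspired by Hausdorff's gap and Todorcevic's walks on ordinals. Section 6 extends the arguments of [1] for one-dimensional leaves.

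### Standard facts

We use the pressing-down lemma, the squatness of $\mathbb R^N$, basic plane topology, and the following results.

- **Phragmén–Brouwer property** [6, Ch. II]. If a closed subset of a cube separates two points, then so does one of its components.
- **Disc theorem** [5]. Two orientation-preserving smooth embeddings of a closed $n$-ball in a connected open set $O\subset\mathbb R^n$ differ by a diffeomorphism compactly supported in $O$.
- **Immersion theorem** [3]. An open, metrisable, parallelisable $n$-manifold immerses in $\mathbb R^n$.
- **Microbundles** [4, §3]. A microbundle over a contractible paracompact space is trivial.

A foliation is given by charts $(u,f)$ with values in $\mathbb R^p\times\mathbb R^{n-p}$. The coordinate changes are locally of the form $(x,y)\mapsto(g(x,y),h(y))$, with $h$ an open embedding. We call $f$ a *transverse coordinate*. A *leaf path* is a path along which transverse coordinates are locally constant. A set is *saturated* if it is a union of leaves. The saturation of an open set is open, so the closure and frontier of a saturated set are saturated.

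## 2. An obstruction to foliations

A **model** consists of:

- an open set $X\subset\mathbb R^n$, with frontier $S$;
- smooth closed $n$-balls $D_0,D_1,\dots$ with union $X$;
- closed collars $Z_m\cong\partial D_m\times[0,1]$ on the outside of $D_m$, with $D_m\cup Z_m\subset\operatorname{int}D_{m+1}$.

We require two conditions.

**(S1)** $S$ contains no homeomorphic copy of $[0,1]^{n-1}$.

**(S2)** There is a dense set of points $q\in S$ such that every sufficiently small neighbourhood $Q$ of $q$ contains points $x\in X$ and $y\notin S$ that are not joined by a path in $Q\setminus S$.

Fix a model for the rest of this section.

**Lemma 2.1.** There are diffeomorphisms $g_m$ of $\mathbb R^n$, compactly supported in $\operatorname{int}Z_m$, with $|g_m-\mathrm{id}|\le3$ and the following property. Let $L\subset\partial D_m$ be a continuum of diameter at most 1, and let $a,b\in L$. Then there are a compact set $W\subset Z_m$ and a point $z\in W$ such that:

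- $W$ lies within distance $2^{-m}$ of $L$;
- $g_m$ fixes the frontier of $W$ pointwise;
- $|z-a|\le2^{-m}$ and $|g_m(z)-b|\le2^{-m}$.

*Proof.* Put $\varepsilon=2^{-m}/3$. The space of such triples $(L,a,b)$ is totally bounded, using the Hausdorff metric for $L$. Choose a finite $\varepsilon$-net $(L_j,a_j,b_j)$ in it. Push these triples into distinct interior levels of the collar, moving points by less than $\varepsilon$. This gives triples $(L_j',a_j',b_j')$ with the $L_j'$ pairwise disjoint.

Choose connected open neighbourhoods $V_j$ of $L_j'$, lying within $\varepsilon$ of $L_j'$, whose closures are disjoint and lie in $\operatorname{int}Z_m$. Each has diameter less than 3. On $V_j$ let $g_m$ be a compactly supported diffeomorphism taking $a_j'$ to $b_j'$. Elsewhere let it be the identity. Given $(L,a,b)$, choose a net triple within $\varepsilon$ of it and take $W=\overline{V_j}$ and $z=a_j'$. ∎

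We fix such maps $g_m$ along with the model.

**Lemma 2.2.** Let $q$ be as in (S2), and let $(u,f)$ be a chart about $q$ with values in $\mathbb R^p\times\mathbb R^{n-p}$, where $p<n$. Let $Q$ be a sufficiently small closed cube about $q$ in this chart. There is $c>0$ such that, for all large $m$, the set $Q\cap\partial D_m$ contains a continuum $L_m$ with $\operatorname{diam}f(L_m)>c$.

*Proof.* Take $x,y\in Q$ from (S2). For large $m$ we have $x\in\operatorname{int}D_m$ and $y\notin\partial D_m$. Every path from $x$ to $y$ in $Q$ meets $S$, and so meets $\partial D_m$. By the Phragmén–Brouwer property, some component $L_m$ of $Q\cap\partial D_m$ separates $x$ from $y$ in $Q$.

Suppose that $\liminf\operatorname{diam}f(L_m)=0$. Then a subsequence of the $L_m$ converges in the Hausdorff metric to a compact set $L\subset S\cap Q$ on which $f$ is constant. Every path from $x$ to $y$ in $Q$ meets all these $L_m$, hence meets $L$. So $Q\setminus L$ is not path-connected.

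On the other hand, $L$ lies in an $(n-1)$-dimensional coordinate slice of $Q$. By (S1) it is a proper subset of that slice. The complement in a cube of a proper subset of a slice is path-connected, which is a contradiction. ∎

Let $Y\subset\mathbb R^n$ be an open set containing $\overline X$. Let $\Phi_i:Y\to M$, $i\in I$, be open embeddings into an $n$-manifold. Call a pair $(i,j)$ **$k$-twisted** if, for some $m\ge k$,
$$\Phi_i(Z_m)\subset\Phi_j(Y)\qquad\text{and}\qquad|\Phi_j^{-1}\Phi_i-g_m|\le2^{1-k}\ \text{ on }Z_m .$$
Such a pair is also $k'$-twisted for every $k'\le k$. Call a subset of $I$ **untwisted** if, for some $k$, it contains no $k$-twisted pair.

**Proposition 2.3.** If an open set $U\subset M$ has a foliation, then
$$I(U)=\{i\in I:\Phi_i(S)\cap U\ne\emptyset\}$$
is a countable union of untwisted sets.

*Proof.* Let $i\in I(U)$, and pull the foliation back to $\Phi_i^{-1}(U)$. Choose $q\in S\cap\Phi_i^{-1}(U)$ as in (S2), and a foliated chart about $q$ with transverse coordinate $f_i$. Choose a closed Euclidean ball $B$ in the domain of this chart, with rational centre and radius, diameter at most 1, and $q\in\operatorname{int}B$.

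Apply Lemma 2.2 to a cube in $\operatorname{int}B$. It gives a rational $\varepsilon>0$ with the following property:

$(*)$ For every $m\ge1/\varepsilon$ there is a continuum $L\subset B\cap\partial D_m$ with $\operatorname{dist}(L,\partial B)>\varepsilon$ and $\operatorname{diam}f_i(L)>9\varepsilon$.

Choose a polynomial map $\phi$ with rational coefficients such that $|\phi-f_i|<\varepsilon$ on $B$. Give $i$ the label $(B,\varepsilon,\phi)$. There are countably many labels, so it suffices to show that the indices with a given label form an untwisted set.

Fix a label. Choose $k\ge1/\varepsilon$ so large that $\eta=2^{2-k}$ satisfies $\eta<\varepsilon$ and
$$v,w\in B,\quad|v-w|\le\eta\quad\Longrightarrow\quad|\phi(v)-\phi(w)|<\varepsilon .$$
Suppose that $i,j$ have this label and that $(i,j)$ is $k$-twisted, with witness $m\ge k$. Put $\tau=\Phi_j^{-1}\Phi_i$ on $Z_m$. By $(*)$ there are a continuum $L$ as above and points $a,b\in L$ with
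$$|\phi(a)-\phi(b)|>7\varepsilon.\tag{1}$$
Take $W$ and $z$ from Lemma 2.1. Both $W$ and $\tau(W)$ lie within $\eta$ of $L$, and hence in $B$.

In the foliated chart chosen for $i$, move from $z$ along a straight line in a leaf direction until first reaching the frontier of the compact set $W$. This is possible because $p>0$. We obtain a leaf path in $W$ from $z$ to a point $z'$ with $g_m(z')=z'$. Its image under $\tau$ lies in $B$ and is a leaf path for the foliation pulled back by $\Phi_j$. Hence
$$f_i(z)=f_i(z'),\qquad f_j(\tau z')=f_j(\tau z).$$

Now consider the sequence of points
$$a,\quad z,\quad z',\quad\tau z',\quad\tau z,\quad b .$$
The first, third and fifth steps have length at most $\eta$, so each changes $\phi$ by less than $\varepsilon$. By the two equalities above, the second and fourth steps each change $\phi$ by less than $2\varepsilon$. The total is less than $7\varepsilon$, contradicting (1). ∎

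## 3. A wild shell

**Lemma 3.1.** There are diffeomorphisms $H_k$ of $\mathbb R^n$, $k\ge0$, compactly supported in $\{|x|<6\}$, such that the sets
$$D_k(t)=H_k\{|x|\le t\},\qquad A_k=H_k\{1\le|x|\le5\}$$
satisfy:

- (a) $D_k(3)\subset\operatorname{int}D_{k+1}(1)$ and $D_{k+1}(5)\subset\operatorname{int}D_k(5)$;
- (b) each *fibre* $H_k([1,5]\theta)$, $\theta\in\mathbb S^{n-1}$, has diameter at most $2^{-k}$;
- (c) $\bigcap_kA_k$ contains no copy of $[0,1]^{n-1}$.

There is also a non-degenerate plane continuum $C$ that contains no arc and has connected complement.

*Proof.* Put $\varpi(x)=(x_1/|x|,|x|)$. This maps $\mathbb R^n\setminus\{0\}$ onto the strip $[-1,1]\times(0,\infty)$, with coordinates $(s,t)$. The preimage of a point is a point or an $(n-2)$-sphere. Let $J=[-1,1]\times[1,5]$.

We use two kinds of diffeomorphism of the strip:

- *squeezes* $(s,t)\mapsto(s,\sigma(t))$, where $\sigma$ is compactly supported in $(0,6)$ and maps $[1,5]$ onto a short interval $[4-\varepsilon,4+\varepsilon]\subset(3,5)$;
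- diffeomorphisms compactly supported in $(-1,1)\times(3,5)$.

Both kinds lift through $\varpi$ to diffeomorphisms of $\mathbb R^n$ that preserve the direction of $(x_2,\dots,x_n)$. Let $h_0$ be a squeeze, and put $h_{k+1}=h_kF_k\sigma_k$, where $F_k$ is of the second kind and $\sigma_k$ is a squeeze. Let $H_k$ be the lift of $h_k$. Then (a) holds. So does (b), provided each squeeze is narrow enough.

To choose the $F_k$, list all triples $(w,a,b)$, where $w$ is one of the two coordinate functions on the strip and $a<b$ are rational. Let each triple occur infinitely often. At stage $k$ take the $k$-th triple, and put $d=(b-a)/8$ and $\phi=w\circ h_k$.

By uniform continuity, only finitely many components of $\{s:a+d<\phi(s,4)<b-d\}$ have the value $a+d$ at one end and $b-d$ at the other. Over each of them choose a closed segment of the line $t=4$ with $\phi<a+2d$ at one end and $\phi>b-2d$ at the other. Make these segments the axes of disjoint closed elliptical discs in $(-1,1)\times(3,5)$, so thin that $a+d<\phi<b-d$ on each disc.

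Let $F_k$ consist of a $(k+1)$-fold Dehn twist in a thin annulus just inside the boundary of each disc. If these annuli are close enough to the boundaries, the image of each axis visits $\{\phi<a+2d\}$ and $\{\phi>b-2d\}$ alternately at least $k$ times.

Put $\psi(s)=\phi(F_k(s,4))$. If $\psi(s)\le a+d$ and $\psi(s')\ge b-d$, then $(s,4)$ and $(s',4)$ lie outside the discs and are fixed by $F_k$. So the segment between them contains a whole axis. Choose $\sigma_k$ so narrow that also
$$|w\,h_{k+1}(s,t)-\psi(s)|<d\quad\text{on }J.$$
Then every path in $h_{k+1}(J)$ from $\{w\le a\}$ to $\{w\ge b\}$ visits $\{w<a+3d\}$ and $\{w>b-3d\}$ alternately at least $k$ times.

Let $C=\bigcap_kh_k(J)$. A non-constant path in $C$ meets both $\{w\le a\}$ and $\{w\ge b\}$ for some triple. It therefore makes arbitrarily many oscillations of size $2d$, contrary to uniform continuity. So $C$ contains no arc. It is a decreasing intersection of closed topological discs meeting both lines $s=\pm1$, so it is a non-degenerate continuum with connected complement.

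Finally, $\bigcap_kA_k=\varpi^{-1}(C)$. Each path-connected subset of this set lies in the preimage of a point, which has dimension at most $n-2$. This proves (c). ∎

## 4. Proof of Theorem A

### The model

Regard $C$ as a subset of $\mathbb S^2$. Choose a closed round disc that meets $C$ in exactly one point, lying on its boundary. Send that point to infinity by a Möbius map. The rest of $C$ becomes a closed set $R\subset\mathbb R^2$ containing no arc; in particular $R$ is nowhere dense. Its complement $\Omega$ is a simply connected domain containing a closed half-plane $\Pi$.

Let $\mathbb H=\mathbb R\times(0,\infty)$. The line $\partial\Pi$ is properly embedded in $\Omega\cong\mathbb R^2$. By the smooth Schoenflies theorem for proper lines, there is a diffeomorphism $b:\Omega\to\mathbb H$ taking $\Omega\setminus\Pi$ onto the disc $x^2+(y-1)^2<1$. A sequence in $\Omega$ converging to a point of $R$ eventually avoids $\Pi$ and leaves every compact subset of $\Omega$. Therefore
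$$v_\nu\in\Omega,\quad v_\nu\to v\in R\quad\Longrightarrow\quad b(v_\nu)\to(0,0).\tag{2}$$

Put $X=\Omega\times\mathbb R^{n-2}$, so that $S=R\times\mathbb R^{n-2}$, and let $Y=\mathbb R^n$. Since $X\cong\mathbb R^n$, we can choose balls $D_m$ and collars $Z_m$ as in §2. Condition (S1) holds because $R$ contains no arc.

To check (S2), let $O_1$ be an open square meeting $R$, and let $O_2\subset\mathbb R^{n-2}$ be an open ball. By boundary bumping, $R\cap O_1$ contains a non-degenerate continuum $L$. Say its first projection is $[s,s']$ with $s<s'$. Then $L$ separates the top of the rectangle $O_1\cap\{s<x_1<s'\}$ from its bottom.

Let $V$ be the product of this rectangle with $O_2$. Since $S$ is nowhere dense, $V\setminus S$ is a disjoint union of non-empty open sets $V_1,V_2$ whose closures cover $V$. As $V$ is connected, there is a point $q\in V\cap\overline{V_1}\cap\overline{V_2}$. This point lies in $S$ and has the property in (S2).

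### The manifold

Let $M_0=\mathbb H\times\mathbb R^{n-2}$, with coordinates $(x,y,z)$, and let $\mathbf b=b\times\mathrm{id}:X\to M_0$. Choose $y_k\downarrow0$ with $y>y_k$ on $\mathbf b(D_{k+1})$. Choose smooth functions $\chi_k:[0,\infty)\to[0,1]$ with $\chi_k(0)=1$ and $\chi_k=0$ on $[y_k,\infty)$.

For $r\in\{0,1\}^{\mathbb N}$ put
$$c_r(y)=\sum_kr_k3^{-k}\chi_k(y),\qquad\Sigma_r(x,y,z)=(x+c_r(y),y,z).$$
The function $c_r$ is continuous on $[0,\infty)$ and smooth on $(0,\infty)$. The numbers $c_r(0)$ are pairwise distinct.

Let $t_r$ be the diffeomorphism of $X$ that equals $g_k$ on $Z_k$ when $r_k=1$ and is the identity elsewhere. It preserves every $D_k$ and moves points by at most 3.

For each $r$, attach a copy of $\mathbb R^n$ to $M_0$ along $X$ by the diffeomorphism $\Sigma_r\mathbf b\,t_r:X\to M_0$. Let $M$ be the resulting space, and let $\Phi_r:\mathbb R^n\to M$ be the inclusions. They form a smooth atlas, and
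$$M=M_0\sqcup\bigsqcup_r\Phi_r(S).$$

Define $\pi:M\to\mathbb R^2$ by $\pi(x,y,z)=(x,y)$ on $M_0$ and $\pi=(c_r(0),0)$ on $\Phi_r(S)$. To see that $\pi$ is continuous, let $v_\nu\in X$ converge to a point of $S$. Then $t_r(v_\nu)$ is bounded and accumulates only on $S$. So (2) gives $\pi\Phi_r(v_\nu)\to(c_r(0),0)$.

Every fibre of $\pi$ lies in one chart, so $M$ is Hausdorff. It is also squat: a continuous map $\mathbb L_+\to M$ eventually lies in one fibre, hence in one chart, and so is eventually constant. The set $M_0$ is dense, so $M$ is connected and separable. The atlas has no countable subcover, so $M$ is not metrisable.

For $A\subset\{0,1\}^{\mathbb N}$, let $M_A=M_0\cup\bigcup_{r\in A}\Phi_r(S)$. If $r\notin A$, then $M_A\cap\Phi_r(\mathbb R^n)=M_0$ is contractible. By induction, using van Kampen and Mayer–Vietoris, $M_A$ is contractible for finite $A$. Compact sets lie in finitely many charts, so every $M_A$ is weakly contractible.

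### Total infoliability

Suppose that $r$ and $s$ first differ at $k$, with $r_k=1$ and $s_k=0$. Then $\Sigma_r=\Sigma_s$ on $\mathbf b(D_{k+1})$. On $Z_k$ we have $t_r=g_k$ and $t_s=\mathrm{id}$. So $\Phi_s^{-1}\Phi_r=g_k$ on $Z_k$, and $(r,s)$ is $k$-twisted. An infinite subset of $\{0,1\}^{\mathbb N}$ contains pairs whose first difference is arbitrarily late. Hence every untwisted set is finite.

If $U$ has a foliation, then $I(U)$ is countable by Proposition 2.3. So $U$ is covered by countably many charts and is metrisable. This proves (iii)⇒(i).

If $U$ is metrisable, then it is second countable, because it is separable. So $U\subset M_A$ for some countable $A$. The manifold $M_A$ is metrisable and contractible, hence parallelisable, and it immerses in $\mathbb R^n$. Pulling back linear foliations proves (i)⇒(ii). The implication (ii)⇒(iii) is trivial.

Finally, every $M_A$ with $A$ uncountable has all the properties in Theorem A. Being separable, it has at most $\mathfrak c$ continuous maps into $M$. So it is homeomorphic to at most $\mathfrak c$ of the manifolds $M_{A'}$, and there are $2^{\mathfrak c}$ homeomorphism types. ∎

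## 5. Proof of Theorem B

### The model

In the notation of Lemma 3.1, put
$$D_k=D_k(1),\qquad Z_k=H_k\{1\le|x|\le2\},\qquad T_k=H_k\{2<|x|<3\},\qquad X=\bigcup_kD_k .$$
The complement of $\bigcap_kA_k$ is the disjoint union of the open sets $X$ and $\bigcup_k(\mathbb R^n\setminus D_k(5))$. By (b), every point of $\bigcap_kA_k$ lies in the closure of both. So $S=\bigcap_kA_k$, and (S2) holds at every point of $S$. Condition (S1) is (c).

Let $K=\{|x|\le6\}$ and $Y=\operatorname{int}K$.

### The recursion

We construct oriented smooth closed balls $K_\alpha$, $\alpha<\omega_1$, and orientation-preserving diffeomorphisms $\Phi_\alpha:K\to K_\alpha$. For $\gamma<\alpha$, the ball $K_\gamma$ will be an oriented smooth submanifold of $\operatorname{int}K_\alpha$. For limit $\alpha$ we will have $\Phi_\alpha(X)=\bigcup_{\gamma<\alpha}K_\gamma$.

For each $\alpha>0$ we also choose ordinals $\beta_0(\alpha)\le\beta_1(\alpha)\le\dots<\alpha$ such that every $\gamma<\alpha$ is at most some $\beta_k(\alpha)$. We require:

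**(I1)** $K_{\beta_k(\alpha)}\subset\Phi_\alpha(\operatorname{int}D_k)$.

**(I2)** If $\beta_k(\alpha)<\gamma\le\beta_{k+1}(\alpha)$, then for some $m>k$ the map $\tau=\Phi_\alpha^{-1}\Phi_\gamma$ satisfies $\tau(Z_m)\subset T_k$ and $|\tau-g_m|\le2^{1-k}$ on $Z_m$.

Start with $K_0=K$. At a successor stage let $K_{\alpha+1}$ be a new copy of $K$, identify $K_\alpha$ with a ball in its copy of $\operatorname{int}D_0$, and put $\beta_k(\alpha+1)=\alpha$ for all $k$. Then (I1) holds and (I2) is vacuous.

Now let $\alpha$ be a limit ordinal. Choose $0=\beta_0<\beta_1<\cdots$ with supremum $\alpha$, and put $\beta_k(\alpha)=\beta_k$.

**Step 1: refining the sequence.** For each $k$, descend from $\beta_{k+1}$ to $\beta_k$ as follows. At an ordinal $\gamma>\beta_k$, choose $m>k$ with $\beta_m(\gamma)\ge\beta_k$, and pass to $\beta_m(\gamma)$. This reaches $\beta_k$ in finitely many steps.

List all the ordinals visited as $0=\gamma_0<\gamma_1<\cdots$. For each $i\ge1$ we then have integers $m_i>k_i$ with
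$$\beta_{k_i}\le\gamma_{i-1}=\beta_{m_i}(\gamma_i)<\gamma_i\le\beta_{k_i+1}.$$
The sequence $k_i$ is non-decreasing and tends to infinity.

**Step 2: embedding the earlier balls in $X$.** We construct orientation-preserving embeddings $v_i:K_{\gamma_i}\to X$, each extending the previous one. Let $v_0$ have image in $\operatorname{int}D_0$. For $i\ge1$ we will ensure that
$$D_{k_i}(2)\subset v_i(K_{\gamma_i})\subset\operatorname{int}D_{k_i}(3).\tag{3}$$

Suppose $v_{i-1}$ is given, and write $k=k_i$ and $m=m_i$. Choose $t\in(2,3)$ such that the image of $v_{i-1}$ lies in $\operatorname{int}D_k(t)$. Choose a diffeomorphism $\rho:[0,\infty)\to[0,3)$ that is the identity on $[0,t]$. Define a diffeomorphism $P_i:\mathbb R^n\to\operatorname{int}D_k(3)$ by
$$P_i(H_k(s\theta))=H_k(\rho(s)\theta)\qquad(s\ge0,\ \theta\in\mathbb S^{n-1}).$$
It fixes $D_k(t)$ pointwise. By (a) and (b),
$$P_i(A_{k+1})\subset T_k,\qquad|P_i-\mathrm{id}|\le2^{-k}\ \text{ on }A_{k+1}.\tag{4}$$

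Put $w_i=P_ig_m\Phi_{\gamma_i}^{-1}$ and $O=P_i(\operatorname{int}D_m)$. The connected open set $O$ contains $D_k(t)$, and hence the image of $v_{i-1}$. It also contains $w_i(K_{\gamma_{i-1}})$, by (I1) for $\gamma_i$ and because $g_m$ fixes $D_m$. The disc theorem gives a diffeomorphism $\psi$, compactly supported in $O$, with $\psi w_i=v_{i-1}$ on $K_{\gamma_{i-1}}$.

Let $v_i=\psi w_i$. It has the same image as $w_i$, so (3) holds. Moreover,
$$v_i\Phi_{\gamma_i}=P_i\,g_{m_i}\quad\text{on }K\setminus\operatorname{int}D_{m_i}.\tag{5}$$

By (3), the union $v$ of the $v_i$ is a diffeomorphism from $\bigcup_{\gamma<\alpha}K_\gamma$ onto $X$. Let $K_\alpha$ be a new copy of $K$, and use $v$ to identify this union with its copy of $X$. Thus $\Phi_\alpha^{-1}$ extends $v$.

**Step 3: verification.** Property (I1) follows from the choice of $v_0$, from (3) and from (a).

For (I2), let $\beta_k<\gamma\le\beta_{k+1}$, and choose $i$ with $\gamma_{i-1}<\gamma\le\gamma_i$. Then $k_i=k$.

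If $\gamma=\gamma_i$, take $m=m_i$. Since $g_m(Z_m)=Z_m\subset A_{k+1}$, the claim follows from (4) and (5).

If $\gamma<\gamma_i$, there is $j\ge m_i$ with $\beta_j(\gamma_i)<\gamma\le\beta_{j+1}(\gamma_i)$. By (I2) for $\gamma_i$, there is $m>j$ such that $\tau'=\Phi_{\gamma_i}^{-1}\Phi_\gamma$ maps $Z_m$ into $T_j$ and is within $2^{1-j}$ of $g_m$ on $Z_m$. The set $T_j$ lies in $A_{k+1}$ and is disjoint from $D_{m_i}\cup Z_{m_i}$. So (5) gives $\tau=P_i\tau'$ on $Z_m$. By (4), we have $\tau(Z_m)\subset T_k$ and
$$|\tau-g_m|\le2^{-k}+2^{1-j}\le2^{1-k}\quad\text{on }Z_m.$$
This completes the recursion.

### Conclusion

Let $M=\bigcup_\alpha K_\alpha$, with the smooth atlas $\Phi_\alpha|_Y$. Every countable subset lies in some $K_\alpha$. So $M$ is Hausdorff, connected and $\omega$-bounded. It is not compact, and hence not metrisable.

Let $U\subset M$ be open. If $U$ is metrisable, each component is second countable and so lies in some $\operatorname{int}K_\alpha$. Conversely, if each component lies in some $\operatorname{int}K_\alpha$, then $U$ is metrisable and has foliations of every dimension. It therefore remains to show that a connected foliated open set $U$ lies in some $K_\alpha$.

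Suppose it does not. Then for all large limit $\alpha$, the set $U$ meets both $\Phi_\alpha(X)$ and its complement. So it meets the frontier $\Phi_\alpha(S)$. Thus $I(U)$ is stationary. By Proposition 2.3, it contains a stationary untwisted set $E$.

Choose $\alpha\in E$ that is a limit point of $E$. For every $k$ there is $\gamma\in E$ with $\beta_k(\alpha)<\gamma<\alpha$. By (I2), the pair $(\gamma,\alpha)$ is $j$-twisted for some $j\ge k$, and hence $k$-twisted. This contradicts the choice of $E$. ∎

## 6. Proof of Theorem C

We first extend the "black hole" dichotomy of [1] to leaves of any dimension.

**Proposition 6.1.** Let $F$ be a metrisable manifold, and let $F\times\mathbb L_+$ carry a foliation. Then one of the following holds.

- **(V)** For some $\beta$, every vertical segment in $F\times[\beta,\omega_1)$ is a leaf path.
- **(H)** The level $F\times\{\delta\}$ is saturated for a closed unbounded set of $\delta$.

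*Proof.* A *column* about $y\in F$ is a set $B\times(\beta,\omega_1)$, where $B$ is an open neighbourhood of $y$. A set is *bounded* if its projection to $\mathbb L_+$ is bounded above. Pressing down at the points $(y,\delta)$, with $\delta$ a limit ordinal, gives two facts:

- every open set containing a tail of $\{y\}\times\mathbb L_+$ contains a column about $y$;
- there is a column $O^y$ about $y$, each bounded subset of which lies in the domain of a single foliated chart.

Let $V$ be the set of $y$ such that, for some $\beta$, all segments of $\{y\}\times[\beta,\omega_1)$ are leaf paths.

*The set $V$ is closed.* A single $\beta$ works for a countable dense subset of $V$. By continuity of transverse coordinates, it works for all of $\overline V$.

*The set $V$ is open.* Let $y\in V$, and choose $a=(y,\beta)\in O^y$ such that the segments of the ray from $a$ upwards are leaf paths. For $\gamma>\beta$, let $O_\gamma$ be the part of $O^y$ below level $\gamma$, and let $f_\gamma$ be a transverse coordinate defined on $O_\gamma$. Fix a transverse coordinate $f_0$ near $a$.

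For each $\gamma$ there is an open neighbourhood $Q\subset O_\gamma$ of $a$ on which $f_\gamma=h_\gamma f_0$, where $h_\gamma$ is an open embedding of $f_0(Q)$. By first countability, one $Q$ works for an unbounded set $\Gamma$ of ordinals $\gamma$.

For $\gamma\in\Gamma$, let $G_\gamma$ be the open set of points reached from $Q$ by a leaf path in $O_\gamma$. The map $h_\gamma^{-1}f_\gamma$ is defined on $G_\gamma$. Its value at a point is the value of $f_0$ at the start of any such path. So these maps are compatible, and they define a continuous map $f$ on the increasing union $G=\bigcup_{\gamma\in\Gamma}G_\gamma$.

The set $G$ contains the ray above $a$, and so contains a column about $y$. For each $y'$ in the base of that column, $f(y',\cdot)$ is eventually constant, by squatness of $\mathbb R^{n-p}$. Since $f$ is locally a transverse coordinate, $y'\in V$.

As $F$ is connected, either $V=F$, which gives (V), or $V=\emptyset$. Assume the latter.

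*Each $y$ has a column on which all leaves of the restricted foliation are bounded.* Otherwise there are columns $B_l\times(\beta,\omega_1)\subset O^y$, with $B_l$ shrinking to $y$, each having an unbounded leaf $L_l$. By connectedness, there is $\beta'$ such that all the $L_l$ meet every level $s\ge\beta'$.

Fix $\gamma>\beta'$ and a countable dense set $T\subset[\beta',\gamma]$. For $s\in T$ choose $a_{l,s}\in L_l$ at level $s$. For each $l$, join these points to one another by leaf paths in $L_l$. These countably many paths, together with $\{y\}\times[\beta',\gamma]$, form a bounded subset of $O^y$. So they lie in one foliated chart, with transverse coordinate $f$.

The value $f(a_{l,s})$ is independent of $s$. Letting $l\to\infty$ shows that $f(y,\cdot)$ is constant on $T$, and hence on $[\beta',\gamma]$. Since $\gamma$ was arbitrary, $y\in V$, a contradiction.

Now take such a column $O=B\times(\beta,\omega_1)$. For each $\gamma>\beta$, the leaves of $O$ through a countable dense subset of $B\times(\beta,\gamma)$ all lie below some level $\gamma^*$. The limit ordinals $\delta>\beta$ closed under $\gamma\mapsto\gamma^*$ form a closed unbounded set. For such $\delta$, the set $B\times(\beta,\delta]$ is the closure in $O$ of a saturated set. So its frontier $B\times\{\delta\}$ is saturated in $O$. Covering $F$ by countably many sets $B$ and intersecting the closed unbounded sets gives (H). ∎

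*Proof of Theorem C.* Suppose that $\Lambda^n$ has a foliation of dimension $p$, and apply Proposition 6.1 with $F=\mathbb S^{n-1}$. Choose a saturated level $\delta$ in case (H), or $\delta>\beta$ in case (V). Identify the part of $\Lambda^n$ below level $\delta+1$ radially with $\mathbb R^n$, so that level $\delta$ is the unit sphere. In case (H), the closed unit ball $\mathbb B$ is saturated. In case (V), the radial segments going outwards from $\partial\mathbb B$ are leaf paths.

Choose $\eta>0$ such that the $2\eta$-ball about each point of $\mathbb B$ lies in a foliated chart. Put
$$E=\{(x,y)\in\mathbb B\times\mathbb R^n:\ x\text{ and }y\text{ are joined by a leaf path of diameter}<\eta\}.$$
Let $(u,f)$ be a chart containing the $2\eta$-ball about $x_0\in\mathbb B$. Near $(x_0,x_0)$, the set $E$ is given by $f(x)=f(y)$, and $(x,y)\mapsto(x,u(y)-u(x))$ is a local trivialisation. So $E\to\mathbb B$ is a $p$-dimensional microbundle, with the diagonal as zero section.

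This microbundle is trivial. As $\mathbb B$ is compact, there is a continuous map $e:\mathbb B\times\mathbb R^p\to\mathbb R^n$ with $e(x,0)=x$ such that $(x,v)\mapsto(x,e(x,v))$ is a homeomorphism onto a neighbourhood of the diagonal in $E$. In particular, $e(x,v)\ne x$ whenever $v\ne0$.

In case (H), fix $v\ne0$. Then $x\mapsto e(x,v)$ maps $\mathbb B$ to itself without a fixed point, contradicting Brouwer's theorem.

In case (V), take $\varepsilon>0$ small. By compactness there is a continuous map $v:\mathbb S^{n-1}\to\mathbb R^p\setminus\{0\}$ with $e(x,v(x))=(1+\varepsilon)x$. The formula
$$(x,t)\longmapsto e(tx,v(x))-tx,\qquad0\le t\le1,$$
defines a homotopy of maps $\mathbb S^{n-1}\to\mathbb R^n\setminus\{0\}$. At $t=1$ it is $x\mapsto\varepsilon x$, which has degree one. At $t=0$ it factors through $\mathbb R^p\setminus\{0\}$, so it has degree zero because $p<n$. This is a contradiction. ∎

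## References

[1] M. Baillif, A. Gabard and D. Gauld, *Foliations on non-metrisable manifolds: absorption by a Cantor black hole*, arXiv:0910.1897. Published version: Proc. Amer. Math. Soc. 142 (2014), 1057–1069. Citations above refer to the arXiv version.

[2] M. Baillif, A. Gabard and D. Gauld, *Foliations on non-metrisable manifolds II: contrasted behaviours*, arXiv:1303.6714.

[3] M. W. Hirsch, *On imbedding differentiable manifolds in Euclidean space*, Ann. of Math. 73 (1961), 566–571.

[4] J. Milnor, *Microbundles, Part I*, Topology 3, Suppl. 1 (1964), 53–80.

[5] R. S. Palais, *Extending diffeomorphisms*, Proc. Amer. Math. Soc. 11 (1960), 274–277.

[6] R. L. Wilder, *Topology of Manifolds*, Amer. Math. Soc. Colloquium Publications 32, 1949.
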